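\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Invariant geometric measures from filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pow}{Pow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
Bottazzi and Eskew used a filter of finite samples to define a non-Archimedean measure on $\R^{<\omega}$ that recovers the volumes of smooth surfaces and is translation-invariant, up to an infinitesimal relative error, on a class of large Borel sets. We remove the restrictions on the sets and on the space. Every nonzero real normed space carries a definable filter integral that is translation-invariant in this sense for all nonempty sets, and even for all nonzero bounded nonnegative functions. It recovers the Hausdorff measures of all real dimensions and the Hausdorff dimension of every set, and dilations change its conditional probabilities only infinitesimally. We then determine which symmetries can be imposed on all sets. For a group $G$ of isometries of an uncountable metric space, a $G$-invariant filter measure that recovers Hausdorff measure and dimension exists if and only if no nonempty set is $G$-paradoxical.
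\end{abstract}

\maketitle

Formal calculations with path integrals rely on a volume element that is unchanged by translations. No real-valued measure on an infinite-dimensional normed space has this property while giving balls a positive finite volume. Bottazzi and Eskew \cite[\S3.1]{BE} showed that the obstacle can be partly avoided by measuring a set $A$ through the proportions $|z\cap A|/|z|$, where the finite sample $z$ varies along a filter. On the space $\R^{<\omega}$ of eventually zero sequences, they obtained a non-Archimedean measure $m$ that recovers the volumes of piecewise smooth surfaces and satisfies
\begin{equation}\label{inv}
m(A+a)\approx m(A)
\end{equation}
whenever $A$ is a \emph{middling} Borel set. Here $\approx$ says that the ratio of the two sides is infinitely close to $1$. A set is middling if its trace on $\R^n$ has finite Lebesgue measure for all large $n$ and positive measure for infinitely many $n$. Although $m$ is defined on all sets, their theorem does not assert \eqref{inv} for a line, a Cantor set, a half-space, or an arbitrary non-Borel set.

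We prove that \eqref{inv} can be had for \emph{every} nonempty subset of \emph{every} nonzero real normed space, and that it extends to integrals of bounded nonnegative functions (Theorem \ref{main}). The geometric information is strengthened at the same time. If $\tau$ is the number of sample points on a unit segment, then along our filter,
$$\frac{|z\cap A|}{\tau^s}\to \Hm^s(A)\qquad\text{and}\qquad \frac{\log|z\cap B|}{\log \tau}\to\dim B$$
for each real $s\geq 0$, each set $A$ measurable for the Hausdorff measure $\Hm^s$, and each nonempty set $B$, where $\dim$ is Hausdorff dimension. We call a filter with these limits, and the corresponding ones for integrals, \emph{geometric}. Our measure has further symmetries: up to infinitesimals, dilations preserve all conditional probabilities, and \eqref{inv} extends to finite-dimensional rigid motions of open sets and of middling Borel sets.

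It is natural to ask for invariance of all sets under more isometries. We settle this for an arbitrary group $G$ of isometries of an uncountable metric space. An invariant geometric filter exists exactly when no nonempty set is $G$-paradoxical (Theorem \ref{char}). No amenability or growth condition is placed on $G$, and the space need not be separable or complete.

Two lines of earlier work meet here. One represents measures by counting \cite{BW,Henson,BBD}. In particular, the simultaneous representation of Hausdorff measures by a hyperfinite sample, with powers of one infinite number as units, is due to Wattenberg \cite{Wattenberg}; see also \cite[\S3.4]{BE}. Bernstein and Wattenberg \cite{BW} obtained invariance for all subsets of the circle up to an absolute infinitesimal error, which gives no information about sets of infinitesimal measure. Previdi \cite{Previdi} obtains exact invariance and finer asymptotics than ours, for bounded sets definable in an o-minimal structure. The other line concerns invariant conditional probabilities. Building on Armstrong \cite{Armstrong}, Pruss \cite[Theorem 1]{Pruss} shows that these exist on all sets precisely when there are no nonempty paradoxical sets, and Monod \cite{Monod} characterizes the groups with invariant conditional means on bounded functions. Those theorems do not prescribe agreement with Hausdorff measure or a representation by counting. Our contribution is that the requirements of both lines can be met by one measure, under a hypothesis that is already necessary for invariance alone.

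As in \cite{BE}, the filters are definable, and the proofs use no choice principle beyond the axiom of dependent choices.

The paper is arranged as follows. In \S\ref{prelim}, we define geometric filters and the cones of functions that encode consistent systems of inequalities. In \S\ref{reps}, we show that each such cone is represented by a geometric filter. In \S\ref{normed}, we construct the measure on a normed space and apply it to Gaussian integrals. In \S\ref{groups}, we treat general groups of isometries.

\section{Basic notions}\label{prelim}

\subsection{Filter integrals}

We use the terminology of \cite{BE}. All filters are proper. A filter $F$ over the collection $[X]^{<\omega}$ of finite subsets of $X$ is \emph{fine} if it contains $\{z:x\in z\}$ for each $x\in X$. The ring $\pow(\R,F)$ consists of the classes $[\varphi]_F$ of real functions on $[X]^{<\omega}$ modulo agreement on a set in $F$, with $[\varphi]_F<[\psi]_F$ when $\varphi<\psi$ on a set in $F$. We write $\st[\varphi]_F=r$ if $\varphi$ tends to $r\in[-\infty,\infty]$ along $F$, and $a\sim b$ if $\st(a-b)=0$. For $b>0$, we write $a\ll b$ if $\st(a/b)=0$, and $a\approx b$ if $\st(a/b)=1$.

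For $f:X\to\R$ and finite $z\subseteq X$, put $\Sigma_z f=\sum_{x\in z}f(x)$. The integral, measure and conditional probability given by a fine filter $F$ are
$$\int f\,dF=\left[z\mapsto \frac{\Sigma_z f}{|z|}\right]_F,\quad m(A)=\int\chi_A\,dF,\quad \Pr(B|A)=\frac{m(A\cap B)}{m(A)}.$$
By fineness, $\int f\,dF>0$ whenever $f\geq0$ and $f\neq0$, so $\Pr(B|A)$ is defined for all nonempty $A$. The \emph{support} of $f$ is $\{f\neq0\}$. If $w$ has finite support, we put $\la w,f\ra=\sum_x w(x)f(x)$.

\subsection{Geometric filters}

Let $X$ be a metric space. For real $s\geq0$, let $\Hm^s$ be the Hausdorff outer measure on $X$ with the usual normalization \cite{Federer}, so that $\Hm^0$ is counting measure and $\Hm^n$ is Lebesgue measure on Euclidean $\R^n$. A set that is $\sigma$-finite for $\Hm^s$ is null for $\Hm^t$ when $t>s$, and a set of finite measure is separable. We put $\dim A=\inf\{s:\Hm^s(A)=0\}\in[0,\infty]$.

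\begin{definition}
A fine filter $F$ over $[X]^{<\omega}$ is \emph{geometric} if there is a function $\tau:[X]^{<\omega}\to[1,\infty)$, tending to infinity along $F$, such that the elements $\e_s=[z\mapsto\tau(z)^s/|z|]_F$ satisfy the following for all real $s\geq0$:
\begin{enumerate}
\item[(G1)] $\st\left(\e_s^{-1}\int h\,dF\right)=\int h\,d\Hm^s$ for every $\Hm^s$-measurable $h:X\to[0,\infty)$, whether or not the right side is finite.
\item[(G2)] $\e_s\ll m(A)$ for every $A\subseteq X$ with $\dim A>s$.
\end{enumerate}
\end{definition}

By linearity, (G1) extends to integrable functions of either sign. It also gives $m(A)\ll\e_s$ for $s>\dim A$, so a geometric filter has both of the limits displayed in the introduction. Note that $\e_s\ll\e_t$ for $s<t$, and that $\e_0$ is the measure of a point. A filter is geometric with witness $\tau$ exactly when it contains the following sets:
\begin{enumerate}[(a)]
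\item $\{z:x\in z\}$ and $\{z:\tau(z)>n\}$, for $x\in X$ and $n\in\N$;
\item $\{z:\Sigma_z h>\tau(z)^s\}$, for $\Hm^s$-measurable $h\geq0$ with $\int h\,d\Hm^s>1$;
\item $\{z:\Sigma_z h<\tau(z)^s\}$, for $\Hm^s$-measurable $h\geq0$ with $\int h\,d\Hm^s<1$;
\item $\{z:\Sigma_z\chi_A>\tau(z)^s\}$, for $A\subseteq X$ and $0<s<\dim A$.
\end{enumerate}

\subsection{Admissible cones}

A \emph{cone} is a set of real functions on $X$ closed under addition and under multiplication by strictly positive reals. Let $\C_0$ be the set of all $f:X\to\R$, measurable or not, that satisfy one of the following for some $s\geq0$:
\begin{enumerate}
\item[(P1)] $\{f<0\}$ is $\Hm^s$-null and $\{f>0\}$ is not.
\item[(P2)] There is an $\Hm^s$-integrable $h$ with $\int h\,d\Hm^s>0$ such that $f\geq h$ holds $\Hm^s$-almost everywhere.
\item[(P3)] $\{f<0\}$ is $\sigma$-finite for $\Hm^s$ and $\{f>0\}$ is not.
\end{enumerate}
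In each case, $\{f<0\}$ is $\sigma$-finite for $\Hm^s$ and $\{f>0\}$ is not $\Hm^s$-null. Each condition passes from $f$ to any function that is at least $f$ outside an $\Hm^s$-null set. Thus $\C_0$ is closed upward and omits $0$. It contains every nonzero nonnegative function, by (P1) with $s=0$.

\begin{lemma}\label{C0}
The set $\C_0$ is a cone. If $h,h'\geq0$ are $\Hm^s$-measurable and $\int h\,d\Hm^s>\int h'\,d\Hm^s$, then $h-h'\in\C_0$.
\end{lemma}

\begin{proof}
Closure under positive scalars is clear. Suppose $f$ satisfies (P$i$) for $s$ and $f'$ satisfies (P$i'$) for $s'$, where $(s',i')\leq(s,i)$ lexicographically. We check that $f+f'$ satisfies (P$i$) for $s$. If $s'<s$ or $i'=1$, then $f+f'\geq f$ outside an $\Hm^s$-null set. Otherwise $s'=s$, and either $i=i'=2$ or $i=3$. In the first case, add the integrable minorants. In the second, $f+f'\geq f$ outside a $\sigma$-finite set.

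For the last assertion, $h'$ is integrable and so has $\sigma$-finite support. If the support of $h$ is not $\sigma$-finite, then $h-h'$ satisfies (P3). If it is, then $h$ is an increasing limit of nonnegative integrable functions, and (P2) follows by monotone convergence.
\end{proof}

\begin{definition}
A cone $\C$ is \emph{admissible} if $\C_0\subseteq\C$ and $0\notin\C$.
\end{definition}

\section{Representations of cones}\label{reps}

We think of an admissible cone as a list of functions that should have positive integral. In this section we show that, with arbitrarily little slack, all of these demands can be met by a geometric filter. We use the following form of the separation theorem in $\R^k$.

\begin{fact}\label{sep}
If a nonempty convex set $Q\subseteq\R^k$ is disjoint from $(K,\infty)^k$, then there are $a_1,\dots,a_k\geq0$ with sum $1$ such that $\sum_j a_jq_j\leq K$ for all $q\in Q$.
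\end{fact}

\begin{theorem}\label{rep}
Suppose $X$ is an uncountable metric space. For every admissible cone $\C$, there is a geometric filter $F_\C$, definable from $X$ and $\C$, such that
$$\int(f+\delta|f|)\,dF_\C>0$$
for all bounded $f\in\C$ and all real $\delta>0$. If $\C\subseteq\C'$, then $F_\C\subseteq F_{\C'}$.
\end{theorem}

\begin{proof}
Let $t_0=1$ and $t_{n+1}=\exp\exp\exp t_n$, and let $\tau(z)$ be the largest $t_n$ that is at most $\exp(|z|^2)$. Let $F_\C$ be generated by the sets (a)--(d) for this $\tau$, together with
\begin{enumerate}
\item[(e)] $\{z:\Sigma_z(f+\delta|f|)>0\}$, for bounded $f\in\C$ and $\delta>0$.
\end{enumerate}
Only the finite intersection property needs proof. Fix finitely many of these sets. We may assume that those of type (e) have a common $\delta<1$. When $s=0$, a set of type (c) contains every $z$, and a set of type (b) contains all finite supersets of some finite set. So after replacing the given points by a larger finite set $z_0$, we may assume that all given exponents $s$ are positive.

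Let $\mathcal L$ be the list of the functions that are summed in the given sets of types (b)--(e), together with $\chi_X$. Define the \emph{level} of a function to be $-1$ if its support is countable, and the dimension of its support otherwise. Note that $f$ and $f+\delta|f|$ have the same support. We treat the levels separately.

\begin{claim}\label{countable}
There is a finite $z_*\supseteq z_0$ lying in all the given sets of type \textup{(e)} whose functions have level $-1$.
\end{claim}

\begin{proof}
Suppose first that $f\in\C$ is absolutely summable. Then $\sum_X f\geq0$, since otherwise $-f\in\C_0$ and $0\in\C$. As $f\neq0$, we have $\sum_X(f+\delta|f|)>0$. Enlarging $z_0$, we may therefore assume that every finite superset of $z_0$ meets the requirements for the summable functions.

Let $f_1,\dots,f_k\in\C$ be the remaining functions, if there are any. Put $g_j=f_j+\delta|f_j|$, let $M$ bound all $|g_j|$, and put $K=M(k+|z_0|)$. We look for a finitely supported $w:X\setminus z_0\to[0,1]$ with $\la w,g_j\ra>K$ for all $j$. If there is none, Fact \ref{sep} gives a convex combination $\sum_j a_jg_j$ whose positive part $u$ is summable. Now
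$$-\sum_j a_jf_j\geq\delta\sum_j a_j|f_j|-u,$$
and $\sum_j a_j|f_j|$ is not summable. By Lemma \ref{C0} with $s=0$, the left side is in $\C_0$. This contradicts $0\notin\C$, so $w$ exists.

We round $w$ by a linear algebra argument familiar from \cite{BF}. If $w$ has values in $(0,1)$ at more than $k$ points, then some nonzero $w'$ supported on those points has $\la w',g_j\ra=0$ for all $j$. Adding a suitable multiple of $w'$ keeps the values of $w$ in $[0,1]$ and moves one more of them into $\{0,1\}$. So we may assume there are at most $k$ such points. Then $z_*=z_0\cup\{w=1\}$ satisfies $\Sigma_{z_*}g_j>K-Mk-M|z_0|=0$.
\end{proof}

Let $\Phi(x)=(f(x))_{f\in\mathcal L}$, a point of a finite-dimensional Euclidean space. Suppose $d\in[0,\infty]$ is the level of some member of $\mathcal L$. Let $Y_d$ be the set of points where all members of $\mathcal L$ of level less than $d$ vanish. Let $Y_d^*$ be the set of $x\in Y_d$ such that $Y_d\cap\Phi^{-1}[U]$ is uncountable for every neighborhood $U$ of $\Phi(x)$. By second countability, $Y_d\setminus Y_d^*$ is countable. Hence $X\setminus Y_d^*$ is countable if $d=0$, and has dimension less than $d$ if $d>0$.

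\begin{claim}\label{weights}
There is a finitely supported $w_d:Y_d^*\to[0,\infty)$ such that:
\begin{enumerate}[(i)]
\item $\la w_d,g\ra>0$ if $g\in\mathcal L$ has level $d$ and is $\chi_X$ or comes from \textup{(b)}, \textup{(d)} or \textup{(e)};
\item $\la w_d,h\ra>1$ if $h\in\mathcal L$ has level $d$ and comes from \textup{(b)} with $s=d$;
\item $\la w_d,h'\ra<1$ if $h'\in\mathcal L$ comes from \textup{(c)} with $s=d$.
\end{enumerate}
\end{claim}

\begin{proof}
List as $g_1,\dots,g_k$ the functions in (i) and the differences $h-h'$ with $h$ as in (ii) and $h'$ as in (iii). It suffices to find $w$ with $\la w,g_j\ra>0$ for all $j$, since a positive multiple of $w$ will then satisfy (i)--(iii). (If $k=0$, take $w=0$.)

Each $g_j$ has the form $c_j+p_j$, where $c_j\in\C$ and $p_j$ is nonnegative of level $d$. For $f+\delta|f|$ this is immediate, and a nonnegative $g_j$ can be split into halves. For $h-h'$, Lemma \ref{C0} lets us take $p_j=\eta h$ with $\eta>0$ small.

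If there is no suitable $w$, then Fact \ref{sep} with $K=0$ gives a convex combination $\sum_j a_jg_j$ that is nonpositive on $Y_d^*$. Put $c=\sum_j a_jc_j\in\C$ and $p=\sum_j a_jp_j$. Then $-c\geq p\geq0$ on $Y_d^*$, and $p$ has level $d$. If $d=0$, then $-c$ satisfies (P3) with $s=0$. If $d>0$, then $-c$ satisfies (P1) for any $s$ strictly between $\dim(X\setminus Y_d^*)$ and $d$. In both cases $0\in\C$, a contradiction.
\end{proof}

For each such $d$ and each $x$ in the support of $w_d$, choose points $y^{d,x}_1,y^{d,x}_2,\dots$ in $Y_d\setminus z_*$ with $\Phi(y_i^{d,x})\to\Phi(x)$. By the definition of $Y_d^*$, we can make all the points in these finitely many sequences distinct. For real $t>1$, put $\gamma_0(t)=\log t$, $\gamma_\infty(t)=e^t$, and $\gamma_d(t)=t^d$ for $0<d<\infty$. Define
$$z(t)=z_*\cup\{y_i^{d,x}: 1\leq i\leq w_d(x)\gamma_d(t)\},$$
where $(d,x)$ ranges over all the pairs just considered. If $f\in\mathcal L$ has level $\ell$, then $f$ vanishes on $Y_d$ for $d>\ell$. Thus, as $t\to\infty$,
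\begin{equation}\label{asym}
\Sigma_{z(t)}f=\Sigma_{z_*}f+\sum_{0\leq d\leq\ell}\bigl(\la w_d,f\ra+o(1)\bigr)\gamma_d(t),
\end{equation}
the sum being empty when $\ell=-1$.

A function from (b) has level at least $s$, a function from (c) has level at most $s$, and a function from (d) has level greater than $s$. So \eqref{asym} and Claims \ref{countable} and \ref{weights} show that, for all large $t$, the set $z(t)$ satisfies the given inequalities of types (b)--(e) with $t$ in place of $\tau(z(t))$. Since $X$ is uncountable, \eqref{asym} for $\chi_X$ also gives $\sqrt{\log t}\leq|z(t)|\leq e^{2t}$ for large $t$. Therefore $\tau(z(t_n))=t_n$ for large $n$, and $z(t_n)$ eventually lies in all the given sets.
\end{proof}

\begin{corollary}\label{ratio}
Suppose $u,u'\geq0$ are bounded and nonzero, and the admissible cone $\C$ contains $(1+\delta)u-u'$ and $(1+\delta)u'-u$ for all $\delta>0$. Then $\int u'\,dF_\C\approx\int u\,dF_\C$.
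\end{corollary}

\begin{proof}
For $f=(1+\delta)u-u'$, we have $|f|\leq(1+\delta)u+u'$. Theorem \ref{rep} gives $(1-\delta)\int u'\,dF_\C<(1+\delta)^2\int u\,dF_\C$. The same holds with $u$ and $u'$ exchanged, and $\delta$ is arbitrary.
\end{proof}

For dilations we will need to enlarge a cone without losing its symmetry. The next lemma is a version of the standard argument for extending partial orders; compare \cite{PrussOrders}.

\begin{lemma}\label{extend}
Suppose $H$ is an Abelian group of permutations of $X$, $\C$ is an $H$-invariant admissible cone, and $f+f'\in\C$. Then some $H$-invariant admissible cone extending $\C$ contains $f$ or $f'$.
\end{lemma}

\begin{proof}
Consider the operators $u\mapsto\sum_{i=1}^n a_i\,u\circ h_i$ with $n\geq1$, $a_i>0$ and $h_i\in H$. They commute and map $\C$ into $\C$. If the invariant cones generated by $\C\cup\{f\}$ and by $\C\cup\{f'\}$ both contain $0$, then $c+\sigma f=0=c'+\sigma'f'$ for some such operators $\sigma,\sigma'$ and some $c,c'\in\C\cup\{0\}$. But then $0=\sigma'c+\sigma c'+\sigma\sigma'(f+f')\in\C$.
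\end{proof}

\section{Invariant measures on normed spaces}\label{normed}

\subsection{Construction of the measure}

Let $V$ be a nonzero real normed space. On a subspace $W$ of finite dimension $n$, the measure $\Hm^n$ is a Haar measure. Call a Borel set $A\subseteq V$ \emph{thick} if every finite-dimensional subspace is contained in a finite-dimensional subspace $W$ such that $A\cap W$ has positive Haar measure in $W$. Nonempty open sets are thick, and so are middling Borel subsets of $\R^{<\omega}$.

Call an affine homeomorphism $g$ of $V$ \emph{finitary} if the vectors $gx-x$ span a finite-dimensional subspace $W_g$. Then $g^{-1}$ is finitary, and $g$ maps each finite-dimensional subspace $W\supseteq W_g$ onto itself. The determinant of the linear part of $g\restriction W$ does not depend on $W$, and we denote it by $\det g$. If $g$ is an isometry, then $|\det g|=1$.

\begin{theorem}\label{main}
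Let $V$ be a nonzero real normed space. There is a geometric filter $\Gamma$ over $[V]^{<\omega}$ with the following properties.
\begin{enumerate}
\item\label{trans} For every nonzero bounded $u:V\to[0,\infty)$ and every $a\in V$,
$$\int u(x+a)\,d\Gamma\approx\int u(x)\,d\Gamma.$$
In particular, $m(A+a)\approx m(A)$ for every nonempty $A\subseteq V$.
\item\label{dil} For all $A,B\subseteq V$ with $A\neq\emptyset$ and all real $\lambda\neq0$,
$$\Pr(\lambda B|\lambda A)\sim\Pr(B|A).$$
\item\label{aff} Suppose $A$ is a thick Borel set and $g$ is finitary. If $g$ is an isometry or $A$ is bounded, then
$$m(gA)\approx|\det g|\,m(A).$$
\end{enumerate}
There is a smallest such filter, which is therefore definable from $V$.
\end{theorem}

\begin{proof}
Let $\C$ be the cone generated by $\C_0$ and the following functions, for all $\delta>0$:
\begin{enumerate}
\item[(T)] $(1+\delta)u-u(\cdot+a)$, for $u$ and $a$ as in (\ref{trans});
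\item[(R)] $(1+\delta)|\det g|\chi_A-\chi_{gA}$, for $A$ and $g$ as in (\ref{aff}).
\end{enumerate}

\begin{claim}
The cone $\C$ is admissible.
\end{claim}

\begin{proof}
Suppose $c+v+r=0$ is a nontrivial relation, where $c\in\C_0\cup\{0\}$ and $v,r$ are possibly empty positive combinations of functions of types (T) and (R) respectively. Note that $c$ is then bounded.

We eliminate $v$ by averaging with exponentially decaying weights, a standard device for groups of subexponential growth (compare \cite{Jenkins}). Let $\Lambda$ be the additive group generated by the vectors $a$ occurring in $v$, and let $|b|$ be the word length of $b\in\Lambda$. Choose $q\in(0,1)$ with $q^{-1}<1+\delta$ for each $\delta$ occurring in $v$. Since $\Lambda$ has polynomial growth, there is a probability distribution $p$ on $\Lambda$ with $p(b)$ proportional to $q^{|b|}$. Put
$$Pf(x)=\sum_{b\in\Lambda}p(b)f(x+b).$$
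For each generator $a$ we have $p(b-a)\leq q^{-1}p(b)$, so each function of type (T) in $v$ satisfies
$$P\bigl((1+\delta)u-u(\cdot+a)\bigr)\geq(1+\delta-q^{-1})Pu.$$
It follows that
\begin{equation}\label{neg}
P(c+r)\leq0\quad\text{everywhere},
\end{equation}
with strict inequality somewhere if $v$ has any terms.

Suppose first that $r$ has no terms. Then $c\neq0$, so $c$ satisfies one of (P1)--(P3) for some $s$. Under (P1) or (P3), the set $\{c<0\}+\Lambda$ is null or $\sigma$-finite respectively, so some $x$ outside it has $c(x)>0$. Then $Pc(x)>0$. Under (P2), with minorant $h$, we have $Pc\geq Ph$ almost everywhere and $\int Ph\,d\Hm^s=\int h\,d\Hm^s>0$. Each case contradicts \eqref{neg}.

Now suppose that $r$ has a term, involving a thick set $A_0$. If $c\neq0$, fix $s$ witnessing $c\in\C_0$; otherwise put $s=0$. If $V$ is finite-dimensional, let $W=V$. If not, choose a subspace $W$ of finite dimension greater than $s$ that contains $\Lambda$ and each $W_g$ for $g$ occurring in $r$, and in which $A_0\cap W$ has positive measure. Let $n$ be the dimension of $W$, and let $\mu$ be $\Hm^n$ restricted to $W$. If $n>s$, then $c\geq0$ outside a $\mu$-null set. Otherwise $W=V$, $s=n$, and (P1) or (P2) holds. So in all cases, $c\geq h$ holds $\mu$-almost everywhere, where either $h=0$, or $h$ is $\mu$-integrable with positive integral.

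For $\eta>0$, let $\rho_\eta(x)=e^{-\eta\|x\|}$. By \eqref{neg}, Fubini's Theorem and the symmetry $p(-b)=p(b)$,
\begin{equation}\label{test}
\int(h+r)\,P\rho_\eta\,d\mu=\int P(h+r)\,\rho_\eta\,d\mu\leq0.
\end{equation}
Since $\|b\|=O(|b|)$, the number $\kappa_\eta=\sum_b p(b)e^{\eta\|b\|}$ is finite for small $\eta$ and tends to $1$ as $\eta\to0$. The triangle inequality and Jensen's inequality give $\kappa_\eta^{-1}\rho_\eta\leq P\rho_\eta\leq\kappa_\eta\rho_\eta$. In particular $P\rho_\eta\to1$ pointwise, and clearly $P\rho_\eta\leq1$. By dominated convergence, $\int h\,P\rho_\eta\,d\mu\geq0$ for small $\eta$.

Consider a function of type (R) occurring in $r$. If $\mu(A\cap W)=0$, then it vanishes $\mu$-almost everywhere. Suppose $\mu(A\cap W)>0$. If $A$ is bounded, then its integral against $P\rho_\eta$ tends to $\delta|\det g|\mu(A\cap W)>0$. If $g$ is an isometry, then $\|gx\|\geq\|x\|-\|g(0)\|$, so
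$$\int_{gA\cap W}P\rho_\eta\,d\mu=\int_{A\cap W}(P\rho_\eta)\circ g\,d\mu\leq\kappa_\eta^2e^{\eta\|g(0)\|}\int_{A\cap W}P\rho_\eta\,d\mu.$$
The last integral is positive and finite, and its coefficient tends to $1$. In both cases the function has positive integral against $P\rho_\eta$ for all small $\eta$. This applies at least to the term involving $A_0$, contradicting \eqref{test}.
\end{proof}

The hypotheses of (\ref{trans}) pass from $(u,a)$ to $(u(\cdot+a),-a)$, and those of (\ref{aff}) pass from $(A,g)$ to $(gA,g^{-1})$. By Corollary \ref{ratio}, $F_\C$ satisfies (\ref{trans}) and (\ref{aff}). So does every filter extending it, and every such filter is geometric. For (\ref{dil}), we adjoin the sets
$$D(A,B,\lambda,n)=\left\{z:\left|\frac{|z\cap\lambda B|}{|z\cap\lambda A|}-\frac{|z\cap B|}{|z\cap A|}\right|<\frac4n\right\}$$
for $B\subseteq A\neq\emptyset$, $\lambda\neq0$ and $n\geq1$. We must check that this generates a filter.

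The cone $\C_0$ and the families (T) and (R) are invariant under the Abelian group of dilations $x\mapsto\lambda x$, and hence so is $\C$. It suffices to show that each dilation-invariant admissible cone has a dilation-invariant admissible extension $\C'$ with $D(A,B,\lambda,n)\in F_{\C'}$. Indeed, repeating this places any finitely many of these sets in one filter extending $F_\C$.

For $0\leq k\leq n$, the functions $\chi_B-\frac kn\chi_A$ and $\frac{k+1}n\chi_A-\chi_B$ have sum $\frac1n\chi_A\in\C_0$. Applying Lemma \ref{extend} $n+1$ times, we obtain $\C'$ containing a member of each pair. Let $k\in\{-1,\dots,n\}$ be largest such that $\chi_B-\frac kn\chi_A\in\C'$; the value $-1$ always qualifies. Then $\frac{k+2}n\chi_A-\chi_B\in\C'$, by maximality if $k<n$ and by nonnegativity if $k=n$. Both functions are at most $3\chi_A$ in absolute value. Theorem \ref{rep} with $\delta=1/(3n)$ gives
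$$\frac{k-1}n<\frac{|z\cap B|}{|z\cap A|}<\frac{k+3}n$$
on a set in $F_{\C'}$. By the invariance of $\C'$, the same holds for $\lambda B$ and $\lambda A$. Thus $D(A,B,\lambda,n)\in F_{\C'}$.

Finally, let $I\subseteq V$ be a segment of length $1$. For any geometric filter, (G1) shows that $|z\cap I|/\tau(z)$ tends to $1$, so $\max(1,|z\cap I|)$ also serves as a witness. With this common witness, all the required properties say that the filter contains certain fixed sets. Hence the intersection of all filters with these properties has them too.
\end{proof}

For $V=\R^{<\omega}$, this contains the theorem of \cite[\S3.1]{BE}. Indeed, the $\e_n$ are infinitesimal by (G2), and $m([0,1]^n)\approx\e_n$ by (G1). By the area formula, $\Hm^n$ is the classical volume on $n$-dimensional piecewise smooth surfaces. Countable sets are $\Hm^1$-null, and invariance for middling sets is a special case of (\ref{trans}).

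\subsection{Some necessary restrictions}

One cannot replace $\approx$ by equality in (\ref{trans}), even for middling Borel subsets of $\R^{<\omega}$. Let $B$ be the open unit ball, let $\|a\|=2$, and let $R=\{a,2a,3a,\dots\}$. Exact invariance for $B$ and $B\cup R$ would give $m(R+a)=m(R)$, whereas these numbers differ by $\e_0$.

Boundedness cannot be omitted from (\ref{trans}), as we see by putting $u(ta)=e^t$ on the line $\R a$ and $u=0$ elsewhere. The set $A=V$ shows that the determinant formula (\ref{aff}) fails for unbounded sets and general $g$. Also, (\ref{dil}) cannot be turned into a universal law $m(\lambda A)\approx|\lambda|^{\dim A}m(A)$, since (\ref{trans}) forces $m(2A)\approx m(A)/2$ for $A=\Z a$. That law does hold for measurable sets of positive finite Hausdorff measure, by (G1). The extent to which rotations can be allowed for all sets is determined in \S\ref{rigid}.

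\subsection{Gaussian integrals}

Invariance for bounded functions justifies the formal description of a Gaussian measure as $Z^{-1}e^{-(x,x)/2}\,dx$. Cutland \cite{Cutland} gave such a formula for Wiener measure using nonstandard analysis. Here the one definable volume element $d\Gamma$ serves for all inner products at once.

\begin{corollary}
Let $H\subseteq V$ be a linear subspace with any inner product $(\cdot,\cdot)$, and let $e_1,\dots,e_n\in H$ be orthonormal. For $x\in H$, put $u(x)=e^{-(x,x)/2}$ and $\pi(x)=((x,e_1),\dots,(x,e_n))$, and let both vanish off $H$. Then for every bounded continuous $\varphi:\R^n\to\R$,
$$\st\frac{\int(\varphi\circ\pi)\,u\,d\Gamma}{\int u\,d\Gamma}=\int\varphi\,d\nu,$$
where $\nu$ is the standard Gaussian measure on $\R^n$.
\end{corollary}

\begin{proof}
For $z\ni0$, let $\nu_z$ be the image under $\pi$ of the probability measure on $z$ with weights proportional to $u$. For $\xi\in\R^n$ and $a=\sum_i\xi_ie_i$, we have $e^{\xi\cdot\pi(x)}u(x)=e^{|\xi|^2/2}u(x-a)$. By Theorem \ref{main}(\ref{trans}), the moment generating function of $\nu_z$ at $\xi$ tends along $\Gamma$ to $e^{|\xi|^2/2}$.

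If the conclusion fails, there is $\delta>0$ such that every set in $\Gamma$ contains some $z\ni0$ with $|\int\varphi\,d\nu_z-\int\varphi\,d\nu|\geq\delta$. Choose a sequence of such $z$ along which the moment generating functions converge to that of $\nu$ at every $\xi\in\Q^n$. By convexity they converge everywhere, so the measures converge weakly to $\nu$. This is a contradiction.
\end{proof}

For example, let $V=C[0,1]$ and let $H$ be the Cameron--Martin space, with $(x,x)=\int_0^1x'(t)^2\,dt$. Evaluation at a point is an inner product with a member of $H$, so we obtain the finite-dimensional distributions of Brownian motion.

\section{General groups of isometries}\label{groups}

Let $G$ be a group of surjective isometries of a metric space $X$. Call a fine filter \emph{$G$-invariant} if $m(gA)\approx m(A)$ for all nonempty $A\subseteq X$ and all $g\in G$. A set $A$ is \emph{$G$-paradoxical} if there are a finite $S\subseteq G$ and an injection $\psi:A\times\{0,1\}\to A$ with $\psi(x,i)\in Sx$ for all $(x,i)$. This says that $A$ has two disjoint subsets, each equidecomposable with $A$; see \cite{TW}.

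The averaging operator of \S\ref{normed} depended on the growth of the group, and we must now do without it. The difficulty is to pass from information about nonmeasurable sets in individual orbits to an inequality between integrals.

\subsection{F{\o}lner sets}

In the three lemmas of this subsection, we assume that no nonempty subset of $X$ is $G$-paradoxical. We let $S\subseteq G$ be a finite symmetric set containing the identity, $\la S\ra$ the group it generates, and $\delta$ a positive real. For finite $T\subseteq E\subseteq X$, put
$$\partial^S_E(T)=|\{(x,g)\in T\times S: gx\in E\setminus T\}|.$$
We call $T$ an \emph{$(S,\delta)$-F{\o}lner subset of $E$} if $\partial_E^S(T)\leq\delta|T|$, and we omit $(S,\delta)$ when it is understood. The first lemma is well known \cite{CGH}.

\begin{lemma}\label{folner}
Every nonempty $E\subseteq X$ has a nonempty F{\o}lner subset contained in a single $\la S\ra$-orbit.
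\end{lemma}

\begin{proof}
We may replace $E$ by its intersection with one orbit, so that it is countable. If the conclusion fails, then $|ST\cap E|\geq(1+\delta/|S|)|T|$ for all finite $T\subseteq E$. Iterating, we find $n$ with $|S^nT\cap E|\geq2|T|$ for all such $T$. Hall's Marriage Theorem gives an injection $\psi:E\times\{0,1\}\to E$ with $\psi(x,i)\in S^nx$, so $E$ is paradoxical.
\end{proof}

The point of the next lemma is that the sets $X_n$ are Borel and do not depend on $E$.

\begin{lemma}\label{uniform}
There are Borel sets $X_1\subseteq X_2\subseteq\cdots$ with union $X$ such that, for every $n$, every finite $T\subseteq X_n$ and every $E\subseteq X$, some F{\o}lner subset $K$ of $E$ satisfies $E\cap T\subseteq K\subseteq S^nT$.
\end{lemma}

\begin{proof}
Let $X_n$ be the set of $x$ such that every $E\ni x$ has a nonempty F{\o}lner subset contained in $S^nx$. Only $E\cap S^{n+1}x$ is relevant to this condition, so membership in $X_n$ depends only on which of the equations $gx=g'x$ hold for $g,g'\in S^{n+1}$. Thus $X_n$ is Borel.

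Suppose $x$ lies in no $X_n$, as witnessed by sets $E_n\ni x$. On the countable orbit $\la S\ra x$, a subsequence of the $E_n$ converges pointwise to a subset $E\ni x$ of that orbit. Let $K$ be a nonempty F{\o}lner subset of $E$. For large $n$ in the subsequence, $K\subseteq S^nx$ and $E_n\cap SK=E\cap SK$, contradicting the choice of $E_n$. So the $X_n$ cover $X$.

Given $T$ and $E$, let $K$ be maximal among the F{\o}lner subsets of $E$ contained in $S^nT$, the empty set being one of them. If $x\in(E\cap T)\setminus K$, then $E\setminus K$ has a nonempty F{\o}lner subset $K'\subseteq S^nx$. But
$$\partial_E^S(K\cup K')\leq\partial^S_E(K)+\partial^S_{E\setminus K}(K')\leq\delta|K\cup K'|,$$
contrary to maximality.
\end{proof}

To integrate inequalities between finite sums, we use the exhaustion by F{\o}lner sets from the theory of hyperfinite equivalence relations \cite{CFW,Kaimanovich}.

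\begin{lemma}\label{transfer}
Suppose $W\subseteq X$ is $\Hm^s$-measurable of finite measure, $f:W\to\R$ is bounded and measurable, and $M\geq0$. If $\Sigma_Tf\leq M\partial_W^S(T)$ for all finite $T\subseteq W$, then $\int_Wf\,d\Hm^s\leq0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a countable base for the separable space $W$, which we may assume is nonempty. Enumerate, each infinitely often, the tuples $(O,g_1,\dots,g_k)$ such that $O$ is in the base, $k\geq1$, $g_i\in\la S\ra$, and the sets $g_iO$ are pairwise disjoint. Put $W_0=W$. If $(O,g_1,\dots,g_k)$ is the $j$th tuple, let $D_j$ be the set of $x\in O$ for which $\{g_1x,\dots,g_kx\}$ is a F{\o}lner subset of $W_j$. Call these pairwise disjoint finite sets the \emph{tiles of stage $j$}, and put $W_{j+1}=W_j\setminus\bigcup_ig_iD_j$. Inductively, all these sets are measurable, because $D_j$ is a finite Boolean combination of $O$, sets $gW_j$, and closed sets $\{x:gx=g'x\}$.

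The tiles cover $W$. Otherwise, by Lemma \ref{folner}, $\bigcap_jW_j$ has a nonempty F{\o}lner subset $T=\{g_1x,\dots,g_kx\}$, listed without repetition, with $x\in T$ and $g_i\in\la S\ra$. Then $T$ is a F{\o}lner subset of $W_j$ for all large $j$. A small basic neighborhood $O$ of $x$ has disjoint images $g_iO$, so $T$ is removed at some stage, a contradiction.

Consequently, if a bounded measurable function $\varphi$ on $W$ has nonpositive sum on every tile, then $\int_W\varphi\,d\Hm^s\leq0$. This is because isometries preserve $\Hm^s$, so that the integral of $\varphi$ over $W_j\setminus W_{j+1}$ equals $\int_{D_j}\sum_i\varphi(g_ix)\,d\Hm^s(x)$.

For $g\in S$, let $B_g$ be the set of $x\in W$ such that $gx$ belongs to $W$ but not to the tile of $x$. Let $B_g'\subseteq B_g$ be the part where the stage of $gx$ is at least that of $x$. These sets are measurable. On a tile $T$ of stage $j$, the function $\sum_g\chi_{B_g}$ has sum $\partial_W^S(T)$, while $\sum_g\chi_{B'_g}$ has sum $\partial^S_{W_j}(T)\leq\delta|T|$. Moreover, $g[B_g\setminus B_g']\subseteq B'_{g^{-1}}$. Hence
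$$\int_Wf\,d\Hm^s\leq M\sum_{g\in S}\Hm^s(B_g)\leq2M\sum_{g\in S}\Hm^s(B_g')\leq2M\delta\,\Hm^s(W).$$
Now let $\delta\to0$.
\end{proof}

\subsection{A characterization of invariance}

\begin{theorem}\label{char}
Suppose $G$ is a group of isometries of an uncountable metric space $X$. The following are equivalent:
\begin{enumerate}
\item There is a $G$-invariant geometric filter, definable from $X$ and $G$.
\item There is a $G$-invariant fine filter.
\item No nonempty subset of $X$ is $G$-paradoxical.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and suppose $\psi$ witnesses that $A\neq\emptyset$ is paradoxical. Partition $A\times\{0,1\}$ into finitely many nonempty sets $A_j\times\{i_j\}$, on each of which $\psi$ is given by one $g_j\in G$. The sets $g_jA_j$ are disjoint subsets of $A$. By invariance, some $z$ has $|z\cap g_jA_j|>\frac12|z\cap A_j|$ for all $j$. Summing gives $|z\cap A|>|z\cap A|$. Thus (3) holds.

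Assume (3). Let $\C$ be the cone generated by $\C_0$ and the functions $(1+\delta)\chi_A-\chi_{gA}$ for $A\neq\emptyset$, $g\in G$ and $\delta>0$. By Theorem \ref{rep} and Corollary \ref{ratio}, it suffices to show that $\C$ is admissible. If it is not, then there is $c\in\C_0\cup\{0\}$ with
$$-c=\sum_{i=1}^ka_i\bigl((1+\delta_i)\chi_{A_i}-\chi_{g_iA_i}\bigr),$$
where $k\geq1$, $a_i,\delta_i>0$ and $A_i\neq\emptyset$. Note that $c$ takes finitely many values and vanishes outside $E=\bigcup_i(A_i\cup g_iA_i)$. Let $S$ consist of the identity and the $g_i^{\pm1}$.

Let $K\subseteq E$ be finite, and put $b=\partial^S_E(K)$. Applying $g_i^{-1}$ to $K\cap g_iA_i$ shows that $|K\cap g_iA_i|\leq|K\cap A_i|+b$. Hence $|K|\leq2\sum_i|K\cap A_i|+kb$, and
$$-\Sigma_Kc\geq\sum_ia_i\delta_i|K\cap A_i|-b\sum_ia_i\geq\frac{|K|-kb}2\min_ia_i\delta_i-b\sum_ia_i.$$
So we can fix $\delta>0$ such that $\Sigma_Kc<0$ for every nonempty $(S,\delta)$-F{\o}lner subset $K$ of $E$. By Lemma \ref{folner}, $c\neq0$, so $c$ satisfies one of (P1)--(P3) for some $s$. Take the sets $X_n$ from Lemma \ref{uniform}. For finite $T\subseteq X_n$, let $T^+=T\cup K$, with $K$ as in that lemma. Since $c$ vanishes on $T\setminus K$,
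\begin{equation}\label{local}
T\subseteq T^+\subseteq S^nT\quad\text{and}\quad\Sigma_{T^+}c\leq0.
\end{equation}

Under (P1) or (P3), the union of the $\la S\ra$-images of $\{c<0\}$ is null or $\sigma$-finite respectively. So there is $x$ with $c(x)>0$ and $c\geq0$ on $\la S\ra x$. This contradicts \eqref{local} for $T=\{x\}$.

Assume (P2), with minorant $h$. Let $Z$ be an $\la S\ra$-invariant null set outside which $c\geq h$, and let $M=\max|c|$. Choose $\theta>0$ smaller than the absolute value of each nonzero value of $c$, and so small that $h$ has positive integral over
$$W=\{|h|>\theta\}\setminus Z.$$
The set $W$ is measurable and has finite measure. Outside $W\cup Z$ we have $c\geq-\theta$, and therefore $c\geq0$. On $W$, the measurable function $f=\max(h,-M)$ satisfies $-M\leq f\leq c\leq M$, and $\int_Wf\,d\Hm^s>0$.

Fix $n$. Let $T\subseteq W$ be finite, and apply \eqref{local} to $U=T\cap X_n$. Since $U^+$ is disjoint from $Z$,
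$$0\geq\Sigma_{U^+}c\geq\Sigma_Uf-M\,|(U^+\cap W)\setminus U|.$$
A point of $(U^+\cap W)\setminus U$ lies either in $T\setminus X_n$ or in $(S^nT\cap W)\setminus T$, and the latter set has at most $\partial_W^{S^n}(T)$ elements. Thus the function $f_n$ that equals $f$ on $W\cap X_n$ and $-M$ on $W\setminus X_n$ satisfies
$$\Sigma_Tf_n\leq M\,\partial_W^{S^n}(T).$$
Lemma \ref{transfer}, applied with $S^n$, gives $\int_Wf_n\,d\Hm^s\leq0$. Letting $n\to\infty$, we get $\int_Wf\,d\Hm^s\leq0$, a contradiction.
\end{proof}

If $\psi$ and $S$ witness that $A$ is paradoxical, then iterating $\psi$ shows that $|S^nx|\geq2^n$ for all $x\in A$ and all $n$. So the conditions of Theorem \ref{char} hold whenever the orbits of the finitely generated subgroups of $G$ have subexponential growth. For example, they hold for the left translations of an uncountable nilpotent group with any left-invariant metric.

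\subsection{Groups of rigid motions}\label{rigid}

For the isometries considered in \S\ref{normed}, the criterion becomes algebraic. The obstruction is the Sierpi\'nski--Mazurkiewicz paradox \cite{TW}.

\begin{corollary}
Suppose $G$ is a group of finitary isometries of a nonzero real normed space $V$, containing all translations. There is a $G$-invariant geometric filter if and only if the linear part of every member of $G$ has finite order.
\end{corollary}

\begin{proof}
Suppose the linear parts have finite order. Let $S\subseteq G$ be finite and let $x\in V$. The subspace $W$ spanned by $x$ and the $W_g$ for $g\in S$ is finite-dimensional and $\la S\ra$-invariant. By Schur's theorem that finitely generated torsion subgroups of $\mathrm{GL}(W)$ are finite, $\la S\ra$ acts on $W$ through a finitely generated group with an Abelian subgroup of finite index. So $|S^nx|$ grows at most polynomially, and Theorem \ref{char} applies.

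Conversely, suppose a linear part $L$ has infinite order. Then $L\in G$, since $G$ contains the translations. The restriction of $L$ to $W_L$ also has infinite order. For if $L^k$ is the identity on $W_L$, then $N=L^k-\mathrm{id}$ has $N^2=0$, and the maps $L^{kn}=\mathrm{id}+nN$ can all be isometries only if $N=0$. As $L\restriction W_L$ generates a bounded group, it is diagonalizable over $\mathbb C$ with eigenvalues of modulus $1$. One of them, $\theta$, is not a root of unity. So $V$ contains a real plane that we can identify with $\mathbb C$ in such a way that $L$ acts as multiplication by $\theta$.

The field $\Q(\theta)$ has an absolute value with $|\theta|_*>1$. If $\theta$ is transcendental, use the degree in $\theta$. If it is algebraic but not an algebraic integer, use a $p$-adic absolute value. Otherwise, some conjugate of $\theta$ has modulus greater than $1$, by Kronecker's theorem. Let $\zeta$ be a power of $\theta$ with $|\zeta|_*\geq2$. Then $|\zeta|_*^n>\sum_{i<n}|\zeta|_*^i$, so distinct polynomials with coefficients in $\{0,1\}$ take distinct values at $\zeta$. The set $A$ of these values is the disjoint union of $\zeta A$ and $\zeta A+1$. It is therefore $G$-paradoxical, and Theorem \ref{char} rules out a $G$-invariant filter.
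\end{proof}

On $\R^{<\omega}$, for instance, a geometric filter can be made invariant for all sets under the translations together with all signed permutations of finitely many coordinates. This is impossible for the translations together with a single plane rotation of infinite order.

\end{document}
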